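\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{ithm}[subsection]{Theorem}
\newtheorem{icor}[subsection]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\renewcommand{\phi}{\varphi}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\bO}{\breve{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\Ls}{{\mathcal L}}
\newcommand{\sS}{{\mathscr S}}
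\newcommand{\sG}{{\mathscr G}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\eK}{{\sf K}}
\newcommand{\eE}{{\sf E}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\hW}{\hat W}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Mloc}{{\rm M}^{\rm loc}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Integral models and their ramified points]{Integral models of Shimura varieties\\ and their ramified points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Pappas that a Shimura variety with parahoric level has at most one canonical integral model. We show that a normal model is determined by its integral points together with the order to which each of them is constant, and that this order can be read off from the display of the point. The argument uses no $p$-divisible groups and no full faithfulness theorem. We also give a short proof that the Kisin--Pappas models are canonical, in which the required tensors are built from the de Rham tensors by means of ghost components.
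\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} This paper gives simpler proofs of the main results of Pappas \cite{Pa}, who characterized integral models of Shimura varieties at primes of parahoric level.

At hyperspecial level, Milne \cite{Mi} singled out smooth models by an extension property, and Kisin \cite{Ki} constructed such models for data of abelian type. At parahoric level, models were constructed by Kisin and Pappas \cite{KP}; their work was corrected and extended by Kisin, Pappas and Zhou \cite{KPZ}. These models are singular in general, and Milne's characterization does not apply to them. Pappas asked instead that the model carry a locally universal display which matches the $p$-adic local system on the generic fiber. Variants of this idea were developed by Pappas and Rapoport \cite{PR} using shtukas and, at hyperspecial level, by Imai, Kato and Youcis \cite{IKY} and by Madapusi and Youcis \cite{MY} using prismatic methods.

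The uniqueness proofs in these papers follow one plan. Given two models, one normalizes the closure of the diagonal and identifies the two families on it by Tate's full faithfulness theorem, or by an analogue of it. One then compares completed local rings inside a deformation space. We show that, for the theorem of \cite{Pa}, the families need not be identified. It is enough to compare one numerical invariant at each point.

\subsection{} We recall the setting. Let $(G,X)$ be a Shimura datum with reflex field $\eE$ and cocharacter class $\{\mu\}$, such that the $\Q$-split and $\mathbb R$-split ranks of the center of $G$ agree. Let $v$ be a place of $\eE$ above an odd prime $p$, and put $E=\eE_v$ and $\O=\O_{\eE,(v)}$. We consider levels $\eK=\eK_p\eK^p$ with $\eK_p$ fixed and $\eK^p$ sufficiently small. The hypotheses are:

\begin{itemize}
\item[(a)] $\eK_p=\Gg(\Z_p)$ for a parahoric group scheme $\Gg$ of $G_{\Q_p}$.
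\item[(b)] For some lattice $\Lambda\simeq\Z_p^n$ there is a closed immersion $\iota:\Gg\hookrightarrow\GL(\Lambda)$ whose image contains the scalars, which sends $\{\mu\}$ to the class of a standard minuscule cocharacter, and which induces an equivariant closed immersion $\Mloc\hookrightarrow\Gr(d,\Lambda)_{\O_E}$.
\end{itemize}

Here $\Mloc$ is the local model of $(\Gg,\{\mu\})$, a normal flat projective $\O_E$-scheme. Let $\Ls_\eK$ be the $\Gg(\Z_p)$-cover of $\Sh_\eK=\Sh_\eK(G,X)$ obtained by shrinking the level at $p$. A system of normal, flat, separated $\O$-models $\sS_\eK$ of finite type of the $\Sh_\eK$ is called \emph{canonical} if:

\begin{itemize}
\item[(1)] The transition maps for varying $\eK^p$ extend to finite \'etale maps of the models.
\item[(2)] The limit $\sS_{\eK_p}=\varprojlim_{\eK^p}\sS_\eK$ satisfies $\sS_{\eK_p}(R)=\sS_{\eK_p}(R[1/p])$ for every discrete valuation ring $R$ over $\O$ of mixed characteristic $(0,p)$.
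\item[(3)] The $p$-adic completions of the $\sS_\eK$ carry $(\Gg,\{\mu\})$-displays $\sD_\eK$, compatible with the transition maps, which are associated with $\Ls_\eK$ and locally universal.
\end{itemize}

The terms in (3) are recalled in \S\ref{ss:defs}. The following are Theorems 1.3 and 1.4 and Corollary 1.5 of \cite{Pa}.

\begin{ithm}\label{A}
Under (a) and (b), any two canonical systems of models are isomorphic, by a unique isomorphism extending the identity of the generic fibers.
\end{ithm}

\begin{ithm}\label{B}
Let $(G,X)$ be of Hodge type, let $G$ split over a tame extension of $\Q_p$, and let $\eK_p$ be a parahoric subgroup which is the stabilizer of a point of the enlarged building. Then the models of \cite[Theorem 4.2.7]{KP} are canonical.
\end{ithm}

\begin{icor}\label{C}
These models do not depend on the choices made in constructing them.
\end{icor}

\subsection{}\label{ss:correction} A correction which is later than \cite{Pa} affects how these statements are read. Local universality is defined through an isomorphism $c$ taken from \cite[Lemma 3.1.9]{KP}. Hoff \cite{Ho} noticed that the construction given there depends on a choice, and the right isomorphism is defined in \cite[\S5]{KPZ}. We use the corrected $c$. With it, ``rigid'' means horizontal for Zink's crystal, as intended in \cite[\S4.5]{Pa}.

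Likewise, \cite[Theorem 4.2.7]{KP} is understood with its corrected hypotheses \cite[\S1.3]{KPZ}, which ask that the Hodge embedding be \emph{very good}. Local universality forces this condition at the points concerned (Remark \ref{necessary}), so it is not a restriction coming from our method. For Corollary \ref{C} it is not needed: we prove that result for all Hodge embeddings satisfying (b).

\subsection{} We now describe the proofs. Let $x$ be a point of a model $\X$ with values in the integers $\O_F$ of a finite extension of $\breve E$. The \emph{depth} of $x$ is the smallest ideal of $\O_F$ modulo which $x$ is a constant point of the special fiber. Theorem \ref{A} follows from two facts.

\begin{itemize}
\item A map of generic fibers extends over a normal source as soon as it preserves integral points and does not enlarge their depth ideals (Proposition \ref{extend}).
\item A locally universal display, pulled back along $x$, becomes constant modulo an ideal exactly when $x$ does (Proposition \ref{constant}).
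\end{itemize}

The first rests on Zariski's main theorem, and the second is a matrix calculation modulo an ideal of square zero. On a canonical model the display at $x$ is determined by the Galois representation at $x$, so any two canonical models have the same depths.

Of the proof in \cite{Pa} we keep the closure of the diagonal and Zariski's main theorem. We do not use Tate's theorem, the classification of $p$-divisible groups, their deformation spaces, or Nagata compactification. Nor do we need \cite[\S6.5]{Pa}, where perfectoid rings are used to compare different embeddings $\iota$. The argument also needs less than (3): only the isomorphism class of the display at each single point matters. It gives a mapping property (Theorem \ref{mapping}), which should be compared with those of \cite{MY}, where an isomorphism of local systems is assumed. That integral points suffice to replace the tower in (1) and (2) was observed in \cite{IKY}. The proof of Proposition \ref{extend} adapts the usual proof of the valuative criterion for integral dependence, and the nilpotence used in Proposition \ref{constant} is the one behind Zink's crystal \cite[Theorem 3]{Z2}.

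For Theorem \ref{B}, the main task is to construct Frobenius invariant tensors on the display of the universal abelian scheme. In \cite{Pa} this is done over completed local rings by Dieudonn\'e theory over perfectoid rings and Faltings' computation of Galois invariants, and then globally by a theorem of Hamacher and Kim \cite{HK}. We replace both steps by one observation: the ghost components of an invariant tensor are determined by the first of them, which is the de Rham tensor. Integrality is then tested at points using a lemma of de Jong, a technique taken from \cite{KP} and \cite{Pa}. Like Pappas, we use Breuil--Kisin theory at single points and the local description of the models in \cite{KP}; these inputs are stated in \ref{inputs} and \ref{KPinput}. From \cite{Pa} itself we take only the definitions and the constructions that enter into them.

\subsection{} Depth is introduced in \S2 and related to displays in \S3. Theorem \ref{A} is proved in \S4. In \S5 we construct the display on a model of Hodge type, and in \S6 we prove Theorem \ref{B} and Corollary \ref{C}.

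\subsection{Notations} We write $\bO$ for the ring of integers of the completed maximal unramified extension $\breve E$ of $E$, $\pi$ for a uniformizer, and $k$ for the residue field. The letter $F$ denotes a variable finite extension of $\breve E$. The $\O$-schemes $\X$, $\T$ below are separated and of finite type, so $\X(\O_F)\subset\X(F)$. For $\bar x\in\X(k)$, we denote by $R_{\bar x}$ the completed local ring of $\X\otimes_\O\bO$ at $\bar x$, and by $\fm_{\bar x}$ its maximal ideal. A point $x\in\X(\O_F)$ has a reduction $\bar x$ and gives a homomorphism $x^*:R_{\bar x}\to\O_F$.

\section{Geometric preliminaries}

\subsection{Two standard facts}

\begin{para}\label{lift}
Let $R$ be a flat complete Noetherian local $\bO$-algebra with residue field $k$. Then $R[1/p]$ is a nonzero Jacobson ring, and each of its maximal ideals comes from an $\bO$-algebra map $R\to\O_F$ (cf.\ \cite[\S7.1]{dJ}). In particular, every $k$-point of a flat $\bO$-scheme of finite type lifts to an $\O_F$-point for some $F$.
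\end{para}

\begin{para}\label{ZMT}
Consider a separated quasi-finite morphism of $p$-torsion free Noetherian schemes which is an isomorphism after inverting $p$. If the target is normal, the morphism is an open immersion. This is Zariski's main theorem.
\end{para}

\subsection{The depth of a point}

\begin{Definition}
The \emph{depth} of $x\in\X(\O_F)$ is the ideal $\fd_\X(x)=x^*(\fm_{\bar x})\O_F$.
\end{Definition}

This is a proper ideal of $\O_F$. It contains $\pi$, so it is not zero.

\begin{prop}\label{extend}
Let $\T$ and $\X$ be $\O$-schemes, with $\T$ normal and flat, and let $f:\T[1/p]\to\X[1/p]$ be a morphism over $\eE$. Suppose that for all $F$ and all $t\in\T(\O_F)$ we have
\[
f(t)\in\X(\O_F)\quad\text{and}\quad \fd_\X(f(t))\subset\fd_\T(t).
\]
Then $f$ extends uniquely to a morphism $\T\to\X$.
\end{prop}

\begin{proof}
Let $\Y\subset\T\times_\O\X$ be the schematic closure of the graph of $f$. It is flat, and its $\O_F$-points are the pairs $y=(t,f(t))$ with $t\in\T(\O_F)$. The maximal ideal of $\Y$ at a $k$-point is generated by those of $\T$ and $\X$. Hence
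\begin{equation}\label{samedepth}
\fd_\Y(y)=\fd_\T(t)+\fd_\X(f(t))=\fd_\T(t).
\end{equation}
The projection $\Y\to\T$ is an isomorphism on generic fibers, and it is surjective by \ref{lift}. By \ref{ZMT}, it is an isomorphism if its fibers over $k$-points are finite.

Suppose that the fiber over $\bar t\in\T(k)$ is infinite. Choose an affine open $\Spec B\subset\Y\otimes_\O\bO$ which meets this fiber in positive dimension, and let $I\subset B$ be the ideal of the fiber. Choose primes $I\subset\mathfrak p\subsetneq\mathfrak n$ with $\mathfrak n$ maximal, and an element $g\in\mathfrak n\smallsetminus\mathfrak p$. The $B$-subalgebra
\[
B'=B[I/g]\subset B[1/g]
\]
is flat and of finite type over $\bO$. The map $B[1/g]\to(B/\mathfrak p)[1/g]$ kills $I/g$, so it sends $B'$ onto $B/\mathfrak p$. Composing with $B/\mathfrak p\to B/\mathfrak n=k$ gives a $k$-point of $B'$ at which $I/g$ vanishes.

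Lift this point to $\xi:B'\to\O_F$, and let $y=(t,f(t))$ be the resulting point of $\Y$. It reduces to $\mathfrak n$, so $\xi(g)\in\fd_\Y(y)$. Since $\xi(I/g)$ lies in the maximal ideal $\fm_F$ of $\O_F$, we get
\[
\fd_\T(t)=\xi(I)\O_F\subset\xi(g)\fm_F\subset\fd_\Y(y)\fm_F .
\]
This contradicts \eqref{samedepth}, because depths are nonzero. So $f$ extends. The extension is unique since $\T$ is flat and $\X$ is separated.
\end{proof}

\section{Dieudonn\'e displays to first order}

In this section $R$ is a complete Noetherian local $\bO$-algebra with maximal ideal $\fm$ and residue field $k$. It need not be flat. We put $\fa=\fm^2+\pi R$.

\subsection{Normal bases}

\begin{para}
We index Witt coordinates from $0$, and write $\phi$, $V$ and $[\,\cdot\,]$ for Frobenius, Verschiebung and the Teichm\"uller map. Zink's ring is $\hW(R)=W(k)\oplus\hW(\fm)$, where $\hW(\fm)$ consists of the Witt vectors whose coordinates lie in $\fm$ and tend to $0$. It is a henselian local ring, being the limit of the rings $\hW(R/\fm^r)$, each of which is an extension of $W(k)$ by a nil ideal. Put $I_R=V\hW(R)$, so that $\hW(R)/I_R=R$. A subscript $0$ denotes reduction along $\hW(R)\to W(k)$.

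A \emph{Dieudonn\'e display} \cite{Z2} consists of a finite free $\hW(R)$-module $M$, a submodule $M_1\supset I_RM$ with $M/M_1$ free over $R$, and $\phi$-linear maps $F_0:M\to M$ and $F_1:M_1\to M$. One requires that $F_1(V(w)m)=wF_0(m)$ and that the image of $F_1$ generate $M$. Then $F_0=pF_1$ on $M_1$. The summand $M_1/I_RM$ of $M/I_RM$ is the \emph{Hodge filtration}. Let $d$ be its rank and $n$ the rank of $M$.
\end{para}

\begin{para}
A basis $e=(e_1,\dots,e_n)$ of $M$ is \emph{normal} if $e_1,\dots,e_d$ span the Hodge filtration. In that case
\[
\bF(e)=(F_1e_1,\dots,F_1e_d,F_0e_{d+1},\dots,F_0e_n)
\]
is again a basis, and the matrix $U$ with $\bF(e)=eU$ is the \emph{structure matrix}. It determines the display, and base change acts on it entry by entry. The other normal bases are the $eh$ with $h$ invertible of the following form, and the axioms give
\begin{equation}\label{change}
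\bF(eh)=\bF(e)\tilde h,\qquad
h=\begin{pmatrix}h_{11}&h_{12}\\ V(h_{21})&h_{22}\end{pmatrix},\quad
\tilde h=\begin{pmatrix}\phi(h_{11})&p\phi(h_{12})\\ h_{21}&\phi(h_{22})\end{pmatrix}.
\end{equation}
\end{para}

\begin{para}\label{theta}
Suppose that $R$ is an Artinian $k$-algebra and that $J\subset R$ is an ideal with $J^2=0$. The ideal $\hW(J)$ consists of the finitely supported sequences in $J$. Its addition is coordinatewise, its square is zero, and $\phi$ kills it. An element of $W(k)$ with residue $a\in k$ multiplies the $i$-th coordinate by $a^{p^i}$.

For an $n\times n$ matrix $\eta$ over $\hW(J)$, define $\eta^\flat$ by applying the shift $(x_0,x_1,\dots)\mapsto(x_1,x_2,\dots)$ to the lower left $(n-d)\times d$ block and setting the other blocks to zero. If $h=1+\eta$ in \eqref{change}, then $\tilde h=1+\eta^\flat$. Given $b_0\in\GL_n(W(k))$, put
\[
\Theta(\eta)=b_0\,\eta^\flat\, b_0^{-1}.
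\]
The operator $\Theta$ is additive and kills matrices with Teichm\"uller entries. It shortens supports, so \emph{every $\eta$ is killed by some power of $\Theta$}.
\end{para}

\subsection{Rigid bases}

\begin{para}\label{adapted}
Call a basis $s$ of $M$ \emph{adapted} if $s_1,\dots,s_d$ span the Hodge filtration modulo $\fm$. The Hodge filtration is then the graph of a unique $(n-d)\times d$ matrix $Z$ with entries in $\fm$. These entries are its affine coordinates in the Grassmannian. We obtain a normal basis $e(s)$ and a matrix $b\in\GL_n(\hW(R))$ by
\[
N=\begin{pmatrix}0&0\\ [Z]&0\end{pmatrix},\qquad e(s)=s(1+N),\qquad \bF(e(s))=s\,b,
\]
where $[Z]$ is formed entrywise.
\end{para}

\begin{Definition}\label{rigid}
An adapted basis is \emph{rigid} if $b=b_0$ in $\GL_n(\hW(R/\fa))$. A Dieudonn\'e display over $R$ is \emph{immersive} if it has a rigid adapted basis for which $\pi$ and the entries of $Z$ generate $\fm$.
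\end{Definition}

\begin{Remark}\label{horizontal}
This is horizontality written in coordinates. Over $R/\fa$, Zink extends $F_1$ to $M_1+[\fm/\fa]M$ by letting it kill $[\fm/\fa]M$. His crystal gives the unique isomorphism $M_0\otimes\hW(R/\fa)\simeq M\otimes\hW(R/\fa)$ which lifts the identity and commutes with $F_0$ and the extended $F_1$ \cite[Theorem 3]{Z2}. Since $e(s)$ and $s$ differ by elements of $[\fm/\fa]M$, this isomorphism takes the reduction of $s$ to $s$ exactly when $b=b_0$ over $R/\fa$.
\end{Remark}

\subsection{The display determines the depth}

A Dieudonn\'e display over an Artinian local $k$-algebra is \emph{constant} if it is isomorphic to the base change of one over $k$.

\begin{prop}\label{constant}
Let $\D$ be an immersive Dieudonn\'e display over $R$. Let $C$ be an Artinian local $k$-algebra with residue field $k$, and $\alpha:R\to C$ a local $\bO$-algebra map. Then $\alpha^*\D$ is constant if and only if $\alpha(\fm)=0$.
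\end{prop}

\begin{proof}
If $\alpha(\fm)=0$, then $\alpha$ factors through $k$. Conversely, let $\alpha^*\D$ be constant. By Nakayama's lemma we may divide $C$ by the square of $\alpha(\fm)C$, and so assume $\alpha(\fa)=0$. Take $s$ as in Definition \ref{rigid} and pull back $s$, $e=e(s)$, $Z$ and $N$ to $C$. Rigidity gives $\bF(e)=sb_0$. We have to show that $Z=0$ in $C$.

There is a normal basis $e'$ whose structure matrix has entries in $W(k)$. After a change of basis \eqref{change} with entries in $W(k)$, we may assume that $e'$ and $e$ have the same reduction over $k$. Then
\[
e'=e(1+\eta),\qquad \bF(e')=e'b_0,
\]
where $\eta$ has entries in $\hW(\fm_C)$. Let $J\subset\fm_C$ be the ideal generated by the entries of $Z$ and by all Witt coordinates of the entries of $\eta$. Over $C/J^2$ we can apply \ref{theta}, and we find
\[
\bF(e')=s\,b_0(1+\eta^\flat),\qquad e'b_0=s\,(1+N+\eta)\,b_0 .
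\]
Therefore
\[
\Theta(\eta)=N+\eta .
\]
As $\Theta(N)=0$, this gives $\Theta(\eta)=\Theta^2(\eta)=\Theta^3(\eta)=\cdots=0$, and so $\eta=-N$. The lower left block of $\eta$ has zeroth Witt coordinate $0$, by \eqref{change}, while that of $N$ has zeroth coordinate $Z$. Hence $Z$, $N$ and $\eta$ vanish over $C/J^2$. This means that $J=J^2$, so $J=0$.
\end{proof}

\begin{thm}\label{mapping}
Let $\T$ and $\X$ be $\O$-schemes, with $\T$ normal and flat. Suppose given a Dieudonn\'e display $\calE_{\bar t}$ over $R_{\bar t}$ for each $\bar t\in\T(k)$, and an immersive Dieudonn\'e display $\D_{\bar x}$ over $R_{\bar x}$ for each $\bar x\in\X(k)$. Let $f:\T[1/p]\to\X[1/p]$ be a morphism such that, for all $F$ and all $t\in\T(\O_F)$, the point $x=f(t)$ lies in $\X(\O_F)$ and $x^*\D_{\bar x}\simeq t^*\calE_{\bar t}$. Then $f$ extends uniquely to $\T\to\X$.
\end{thm}

\begin{proof}
Put $C=\O_F/\fd_\T(t)$. The map $R_{\bar t}\to C$ factors through $k$, so $t^*\calE_{\bar t}$ becomes constant over $C$. Hence so does $x^*\D_{\bar x}$. By Proposition \ref{constant}, $\fd_\X(x)\subset\fd_\T(t)$. Now apply Proposition \ref{extend}.
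\end{proof}

\section{Canonical integral models}

\subsection{Definitions}\label{ss:defs}

We spell out the terms of condition (3) in the language of \S3.

\begin{para}\label{Gdisplay}
Let $\iota$ be as in (b). Write $\Gg$ as the schematic stabilizer of finitely many tensors $t_a\in\Lambda^\otimes$. They have equal covariant and contravariant degrees, as $\Gg$ contains the scalars.

Let $R$ be a $p$-adically complete flat $\O_E$-algebra. Displays over $R$ are defined as in \S3, with $W(R)$ in place of $\hW(R)$ and with projective modules \cite{Z1}. Let $\tilde M_1$ be the image of $\phi^*M_1\to\phi^*M$. Then $F_1$ induces isomorphisms
\[
\Psi:\tilde M_1\xrightarrow{\sim}M,\qquad \Phi=\Psi[1/p]:\phi^*M[1/p]\xrightarrow{\sim}M[1/p].
\]
A normal basis $e$ gives the basis $\tilde e=(\phi^*e_1,\dots,\phi^*e_d,p\phi^*e_{d+1},\dots,p\phi^*e_n)$ of $\tilde M_1$, and $\Psi(\tilde e)=\bF(e)$.

In terms of $\iota$, a \emph{$(\Gg,\{\mu\})$-display} $\D=(\calP,q,\Psi)$ \cite[\S\S4.1--4.4]{Pa} is a display $\D(\iota)$ together with tensors $m_a\in M^\otimes$ such that:
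\begin{itemize}
\item[(i)] the scheme $\calP$ of isomorphisms $\Lambda\otimes W(R)\to M$ taking $t_a$ to $m_a$ is a $\Gg$-torsor;
\item[(ii)] the map $q:\calP\otimes_{W(R)}R\to\Gr(d,\Lambda)_{\O_E}$ given by the Hodge filtration factors through $\Mloc$;
\item[(iii)] $\Phi(\phi^*m_a)=m_a$.
\end{itemize}
The modification of $\phi^*\calP$ in \cite{Pa} is the torsor defined by $(\tilde M_1,\phi^*m_a)$, and (iii) says that $\Psi$ identifies it with $\calP$. For $R$ complete local, using $\hW(R)$ gives \emph{Dieudonn\'e} $(\Gg,\{\mu\})$-displays. The triple $(\calP,q,\Psi)$ does not refer to a particular embedding, and pushing it out along any $\iota'$ as in (b) gives a display $\D(\iota')$, compatibly with base change.
\end{para}

\begin{para}\label{locuniv}
Let $\D$ be a Dieudonn\'e $(\Gg,\{\mu\})$-display over a flat ring $R$ as in \S3. A section $s$ of $\calP$ gives a map $q\circ s:\Spec R\to\Mloc$, hence a point $y\in\Mloc(k)$ and a homomorphism $R_y\to R$ from the completed local ring of $\Mloc\otimes\bO$ at $y$. Choose a basis of $\Lambda\otimes W(k)$ whose first $d$ members span the subspace $y$. Then $s$ becomes an adapted basis of $M$, and $R_y\to R$ sends the affine coordinates of the Grassmannian to the entries of $Z$.

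The isomorphism $c$ of \S\ref{ss:correction} identifies $\tilde M_1$ over $R/\fa$ with the base change of its reduction over $k$. In its corrected form, it matches the basis $\tilde e$ for $e=e(s)$ with the reduction of that basis. The section $s$ is called \emph{rigid} if $\Psi$ is constant over $R/\fa$ with respect to $c$ and $s$. Since $\Psi(\tilde e)=sb$, this is the condition of Definition \ref{rigid}; compare Remark \ref{horizontal}.

The display $\D$ is \emph{locally universal} if $R_y\to R$ is an isomorphism for some rigid section. Since $\Mloc$ is closed in the Grassmannian, \emph{$\D(\iota)$ is then immersive}.
\end{para}

\begin{para}\label{associated}
Let $\sS$ be a normal flat model of $\Sh_\eK$. For $x\in\Sh_\eK(F)$, let $\rho(x):{\rm Gal}(\bar F/F)\to\Gg(\Z_p)$ be the representation given by $x^*\Ls_\eK$. When it is crystalline of type $\mu$, Breuil--Kisin theory attaches to it a Dieudonn\'e $(\Gg,\{\mu\})$-display $\D_{\rho(x)}$ over $\O_F$ \cite[\S5.3]{Pa}. For Theorem \ref{A} we need only that $\D_{\rho(x)}$ is defined in terms of $\rho(x)$, with no reference to a model.

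A display $\sD$ on the $p$-adic completion of $\sS$ is \emph{associated} with $\Ls_\eK$ \cite[\S\S6.1, 6.2]{Pa} if, for each $\bar x\in\sS(k)$, its restriction to $R_{\bar x}$ comes from a Dieudonn\'e $(\Gg,\{\mu\})$-display $\D_{\bar x}$ such that:
\begin{itemize}
\item[(A1)] the Tate module of the $p$-divisible group of $\D_{\bar x}(\iota)$ is isomorphic to $\Ls_\eK(\iota)$ over $R_{\bar x}[1/p]$;
\item[(A2)] for every $x\in\sS(\O_F)$ lifting $\bar x$, there is an isomorphism $\D_{\rho(x)}\simeq x^*\D_{\bar x}$ which, after applying $\iota$, is the one induced by (A1).
\end{itemize}
It is \emph{locally universal} if all the $\D_{\bar x}$ are.
\end{para}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(\sS_\eK)$ and $(\sS'_\eK)$ be canonical. We allow them to satisfy (3) for different embeddings $\iota$ and $\iota'$.

The transition maps in (1) are finite \'etale and dominant, hence surjective. As $\O_F$ is strictly henselian, $\sS_{\eK_p}(\O_F)\to\sS_\eK(\O_F)$ is surjective. By (2), $\sS_\eK(\O_F)$ is therefore the image of $\varprojlim_{\eK^p}\Sh_{\eK_p\eK^p}(F)$ in $\Sh_\eK(F)$. The same holds for $\sS'_\eK$, so
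\[
\sS_\eK(\O_F)=\sS'_\eK(\O_F).
\]
Let $x$ belong to this set, with reductions $\bar x$ and $\bar x'$ in the two models. By (A2),
\[
x^*\D_{\bar x}\simeq\D_{\rho(x)}\simeq x^*\D'_{\bar x'} .
\]
The displays $\D'_{\bar x'}(\iota')$ are immersive by \ref{locuniv}. Apply Theorem \ref{mapping} with the displays $\D_{\bar x}(\iota')$ on the source and $\D'_{\bar x'}(\iota')$ on the target. It shows that the identity of $\Sh_\eK$ extends to $\sS_\eK\to\sS'_\eK$. By symmetry it also extends in the other direction. Since the models are flat and separated, these extensions are unique, are inverse to each other, and commute with the transition maps.
\end{proof}

\begin{Remark}
From (3) we used only the local displays $\D_{\bar x}$, their local universality, and the existence of some isomorphism $\D_{\rho(x)}\simeq x^*\D_{\bar x}$ for each $x$. In particular, the models are also unique under the weaker condition (3*) of \cite[\S7]{Pa}.
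\end{Remark}

\section{Existence of associated displays}

\subsection{Testing at points}

\begin{para}\label{dejong}
Let $\X$ be a normal flat $\O$-scheme. In this subsection $R$ is either the $p$-adic completion of the ring of an affine open of $\X$, or one of the rings $R_{\bar x}$. It is normal, by excellence. The \emph{points} of $R$ are the maps $\xi:R\to\O_F$ given by points of $\X$. They account for all maximal ideals of the reduced Jacobson ring $R[1/p]$, so their kernels have zero intersection. By \cite[Prop.\ 7.3.6]{dJ}, an element of $R[1/p]$ which is integral at every point lies in $R$.

The next two lemmas are proved by other methods in \cite[\S\S2.3, 3.2]{Pa}.
\end{para}

\begin{lemma}\label{hat}
Let $R=R_{\bar x}$ and $w\in W(R)$. If $\xi(w)\in\hW(\O_F)$ for all points $\xi$, then $w\in\hW(R)$.
\end{lemma}

\begin{proof}
Subtracting an element of $W(k)$, we may assume that the coordinates $w_i$ lie in $\fm$. Then $\xi(w_i)\to0$ for each $\xi$, and we must show that $w_i\to0$.

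For a finite set $\Sigma$ of points, let $I_\Sigma$ be the intersection of their kernels. Since $R/\fm^r$ is Artinian, we can choose $\Sigma_1\subset\Sigma_2\subset\cdots$ with $I_{\Sigma_r}+\fm^r$ as small as possible. Then $\bigcap_rI_{\Sigma_r}\subset\bigcap_r(\ker\xi+\fm^r)=\ker\xi$ for each $\xi$, so $\bigcap_rI_{\Sigma_r}=0$. By Chevalley's lemma, any given $\fm^r$ contains some $I_\Sigma$. Now $R/I_\Sigma$ is a submodule of the finite free $\bO$-module $\prod_\Sigma\O_F$, in which $w_i\to0$. So $w_i\in I_\Sigma+p^rR\subset\fm^r$ for large $i$.
\end{proof}

\begin{lemma}\label{torsor}
Let $\mathbb W$ stand for $W$ or, when $R=R_{\bar x}$, for $\hW$. Let $M$ be a free module of rank $n$ over $B=\mathbb W(R)$, with tensors $m_a$. Let $\calP$ be the scheme of isomorphisms $\Lambda\otimes B\to M$ taking $t_a$ to $m_a$. If $\calP$ has a section over $\mathbb W(\O_F)$ for every point of $R$, then $\calP$ is a $\Gg$-torsor.
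\end{lemma}

\begin{proof}
Identify $M$ with $\Lambda\otimes B$. The quotient $\GL(\Lambda)/\Gg$ is a $\Z_p$-scheme of finite type \cite[Th.\ 4.C]{An}, and $g\mapsto(gt_a)_a$ is a monomorphism from it to an affine space of tensors. Pulling back along $(m_a)$ gives a monomorphism of finite type $T\to\Spec B$, and $\calP$ is a $\Gg$-torsor over $T$. By hypothesis each $\Spec\mathbb W(\O_F)\to\Spec B$ factors through $T$. A monomorphism with a section is an isomorphism, so we need a section of $T$.

We first find one over $R$. In characteristic $0$ the orbit of $(t_a)$ is locally closed, so $T_{R[1/p]}\to\Spec R[1/p]$ is an immersion. Its image contains all closed points, so it is an isomorphism. By \ref{ZMT}, the closure of $T_{R[1/p]}$ in $T_R$ is an open subscheme of $\Spec R$. It contains all $\O_F$-points, so by \ref{lift} it is all of $\Spec R$. Thus $T_R=\Spec R$.

The kernel of $B\to R$ is a henselian ideal; for $W(R)$ see \cite[Prop.\ 3]{Z1}. By Zariski's main theorem, $T$ is open in a finite $B$-scheme $\bar T$. The subscheme $T_R$ is open and closed in $\bar T_R$, so it lifts to an open and closed $T'\subset\bar T$. All closed points of $T'$ lie in $T_R$, so $T'\subset T$. Being a finite monomorphism, $T'\to\Spec B$ is a closed immersion, defined by an ideal $J$. Each $\Spec\mathbb W(\O_F)\to T$ has a local source and sends the closed point into $T_R$, so it lands in $T'$. Hence $J$ vanishes in every $\mathbb W(\O_F)$, and $J=0$.
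\end{proof}

\subsection{The construction}

\begin{para}\label{hodge}
Assume (a), and let $(G,X)$ be of Hodge type. Choose a symplectic embedding of $(G,X)$, and a lattice on which the symplectic form is integral and whose $p$-adic completion $\Lambda$ gives an $\iota$ as in (b). Choose the $t_a$ to be defined over $\Z_{(p)}$. For a suitable level, $\Sh_\eK$ embeds in the generic fiber of a Siegel moduli scheme $\mathcal A$ over $\O$. Let $\sS_\eK$ be the normalization of its closure. The models of \cite[Theorem 4.2.7]{KP} are of this form. Let $A\to\sS_\eK$ be the pull-back of the universal abelian scheme, and put $\sG=A[p^\infty]$. The Tate module of $\sG$ is $\Ls_\eK(\iota)$.
\end{para}

\begin{para}\label{inputs}
We use the following known results, stated covariantly as in \cite{Pa}.

\begin{itemize}
\item[(I)] \emph{Dieudonn\'e theory} (\cite[Prop.\ 2.1]{La1}, \cite{Z2}, \cite{La2}). The Dieudonn\'e crystal of a $p$-divisible group over a $p$-adically complete ring $R$, evaluated on $W(R)$, is a display, compatibly with base change. For $\sG$, its reduction $M/I_RM$ is $H={\rm H}^1_{\rm dR}(A)^\vee$. For $R$ as in \S3, this display comes from the Dieudonn\'e display obtained by evaluating on $\hW(R)$, and the latter functor is an equivalence of categories.

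\item[(II)] \emph{Tensors at a point} (\cite[\S3.3]{KP}). For $x\in\sS_\eK(\O_F)$, the display $\D_{\rho(x)}$ is defined, and $\D_{\rho(x)}(\iota)$ is canonically the Dieudonn\'e display $M_x$ of $x^*\sG$. Thus $M_x$ carries $\Phi$-invariant tensors $t_{a,x}$, and there is an isomorphism $\Lambda\otimes\hW(\O_F)\simeq M_x$ taking $t_a$ to $t_{a,x}$, under which the Hodge filtration is a point of $\Mloc$.

\item[(III)] \emph{De Rham tensors} (\cite[\S2.2]{Ki}, \cite{Bl}; see also \cite[\S4.2]{KP}, \cite[\S2.3]{CS}). The $t_a$ define sections $t_{a,\rm dR}$ of $H^\otimes$ over the generic fiber $\Sh_\eK$. For $x\in\sS_\eK(\O_F)$, the image of $t_{a,x}$ under $\hW(\O_F)\to F$ is $x^*t_{a,\rm dR}$.
\end{itemize}
\end{para}

\begin{thm}\label{exists}
In the situation of \ref{hodge}, the $p$-adic completions of the $\sS_\eK$ carry compatible $(\Gg,\{\mu\})$-displays $\sD_\eK$ associated with $\Ls_\eK$, such that $\sD_\eK(\iota)$ and the $\D_{\bar x}(\iota)$ are the displays of $\sG$.
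\end{thm}

\begin{proof}
Let $R$ be the $p$-adic completion of the ring of an affine open of $\sS_\eK$ on which $H$ is free. The display $M$ of $\sG$ over $R$ is then free over $W(R)$. Let ${\rm gh}_i:W(R)\to R$, $i\ge0$, be the ghost maps, and put $M^{(i)}=M\otimes_{{\rm gh}_i}R[1/p]$. Then $M^{(0)}=H\otimes R[1/p]$. Since ${\rm gh}_i\circ\phi={\rm gh}_{i+1}$, base change of $\Phi$ along ${\rm gh}_i$ gives isomorphisms $\Phi_i:M^{(i+1)}\to M^{(i)}$. Define
\begin{equation}\label{recursion}
m_a^{(0)}=t_{a,\rm dR},\qquad m_a^{(i+1)}=\Phi_i^{-1}(m_a^{(i)}).
\end{equation}
The ghost maps identify $W(R[1/p])$ with $\prod_iR[1/p]$. So the $m_a^{(i)}$ are the ghost components of a tensor
\[
m_a\in M^\otimes\otimes_{W(R)}W(R[1/p]).
\]

Let $x$ be a point of $R$. By (II) and (III), the ghost components of $t_{a,x}$ satisfy the specialization of \eqref{recursion} at $x$. Hence
\begin{equation}\label{values}
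x^*m_a=t_{a,x}.
\end{equation}
Write $m_a$ in a basis of $M$. The Witt coordinates of its coefficients are elements of $R[1/p]$, and by \eqref{values} they are integral at every point. By \ref{dejong} they lie in $R$. Thus $m_a\in M^\otimes$.

We check the conditions of \ref{Gdisplay}. Condition (i) follows from \eqref{values}, (II) and Lemma \ref{torsor}. For (ii), note that $\calP\otimes R$ is smooth over $R$. It is therefore reduced, and its fibers over the closed points of $\Spec R[1/p]$ are dense in it. These fibers map into $\Mloc$ by (II) and $\Gg$-equivariance, and $\Mloc$ is closed. Condition (iii) holds on ghost components by \eqref{recursion}, and so it holds.

The $m_a$ are determined by \eqref{values}. So they glue as $R$ varies and are compatible with the transition maps. This defines $\sD_\eK$.

Finally, let $\bar x\in\sS_\eK(k)$, and let $\hat M$ be the Dieudonn\'e display of $\sG$ over $R_{\bar x}$. In a basis of $\hat M$, the coefficients of $m_a$ lie in $W(R_{\bar x})$, and by \eqref{values} their values at points lie in $\hW(\O_F)$. By Lemma \ref{hat}, $m_a\in\hat M^\otimes$. Lemma \ref{torsor} gives (i) over $\hW(R_{\bar x})$, and (ii) and (iii) are inherited. We obtain a Dieudonn\'e $(\Gg,\{\mu\})$-display $\D_{\bar x}$ which induces $\sD_\eK$ over $R_{\bar x}$. It satisfies (A1) because its $p$-divisible group is $\sG$, and (A2) is \eqref{values}.
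\end{proof}

\section{The Kisin--Pappas models}

\subsection{Local universality}

\begin{para}
Let $\D$, $s$ and $y$ be as in \ref{locuniv}. Let $\tau_a$ be the coordinates of $\phi^*m_a\in\tilde M_1^\otimes$ in the basis $\tilde e$, where $e=e(s)$. Since $\Psi(\tilde e)=sb$, condition (iii) reads
\begin{equation}\label{btau}
b\cdot\tau_a=t_a .
\end{equation}
The $\tau_a$ depend only on $Z$, and not on $\Psi$. They are the images of the corresponding coordinates for the tautological filtration over $R_y$, which lie in $\hW(R_y)$ by \cite[Cor.\ 3.2.11]{KP}. The embedding $\iota$ is \emph{very good} at $y$ if $c$ preserves the tensors over $R_y/\fa$ \cite[\S1.2, \S5.2]{KPZ}. Equivalently, the tautological $\tau_a$ equal their reductions $\tau_{a,0}$ over $R_y/\fa$. The same equality then holds over $R/\fa$, for every section $s$ which gives the point $y$.
\end{para}

\begin{lemma}\label{rigidexists}
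If $\iota$ is very good at $y$, then $\calP$ has a rigid section. Also, every Dieudonn\'e display over a ring as in \S3 has a rigid adapted basis.
\end{lemma}

\begin{proof}
We compute over $R/\fa$, using \ref{theta} with $J=\fm/\fa$. Put $g=bb_0^{-1}=1+\gamma$. By \eqref{btau} and $\tau_a=\tau_{a,0}$, the matrix $g$ fixes the $t_a$, so $g\in\Gg(\hW(R/\fa))$. As $\Gg$ is smooth and $\hW(R)$ is henselian, $g$ lifts to $\Gg(\hW(R))$. Consider the section $s'=sg$, which has the same reduction as $s$, and let $N'$, $b'$ be its matrices. We have $e(s')=e(s)(1+\gamma-N+N')$, so by \eqref{change}
\[
\bF(e(s'))=s\,b\,(1+\gamma^\flat)=s'\,b_0(1+\gamma^\flat).
\]
Thus $b'b_0^{-1}=1+\Theta(\gamma)$. After finitely many such steps $\gamma$ becomes $0$, and the section is rigid. The second assertion follows from the same argument with $\GL_n$ in place of $\Gg$ and no tensors.
\end{proof}

\begin{lemma}\label{generates}
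Let $R$ be as in \S3, and let $\mathscr H$ be a $p$-divisible group over $R$. Suppose that the classifying map to $R$ from the universal deformation ring over $\bO$ of its special fiber is surjective. Then for every rigid adapted basis of the display of $\mathscr H$, the ideal $\fm$ is generated by $\pi$ and the entries of $Z$.
\end{lemma}

\begin{proof}
Otherwise there is a surjection $R\to k[\epsilon]/(\epsilon^2)$ of $\bO$-algebras which kills $Z$. It also kills $\fa$. Over this quotient $e(s)=s$ has structure matrix $b_0$, so the display is the trivial deformation of its reduction. By (I), the same is true of $\mathscr H$. This contradicts the surjectivity of the classifying map.
\end{proof}

\begin{para}\label{KPinput}
Now let $\sS_\eK$ be as in Theorem \ref{B}, so that $\iota$ is very good. We use the following fact, which is part of the construction of these models (\cite[Prop.\ 4.2.2]{KP} and its proof; \cite[\S1.3]{KPZ}).
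\begin{itemize}
\item[(IV)] For $\bar x\in\sS_\eK(k)$, the classifying map from the universal deformation ring of $\bar x^*\sG$ over $\bO$ to $R_{\bar x}$ is surjective.
\end{itemize}
\end{para}

\begin{proof}[Proof of Theorem \ref{B}]
Conditions (1) and (2) are standard. The monodromy of the prime-to-$p$ tower over $\Sh_\eK$ is that of the prime-to-$p$ Tate module of $A$, so the tower extends to a tower of finite \'etale covers of $\sS_\eK$. These covers are normal, and hence are the models of higher level. This is (1). For (2), a point of the limit over $R[1/p]$ gives an abelian variety with good reduction, by the N\'eron--Ogg--Shafarevich criterion. It therefore extends to $\mathcal A$, and then to the finite $\mathcal A$-scheme $\sS_\eK$.

By Theorem \ref{exists}, it remains to show that each $\D_{\bar x}$ is locally universal. By Lemma \ref{rigidexists} it has a rigid section. The resulting map $R_y\to R_{\bar x}$ is surjective, by (IV) and Lemma \ref{generates}. Both rings have dimension $1+\dim\Sh_\eK$, and $R_y$ is a domain because $\Mloc$ is normal. So the map is an isomorphism.
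\end{proof}

\begin{Remark}\label{necessary}
Conversely, suppose that $\D_{\bar x}$ is locally universal. For a suitable section we then have $R_y\simeq R_{\bar x}$ and $b=b_0$ over $R_y/\fa$. By \eqref{btau}, $\tau_a=\tau_{a,0}$ over $R_y/\fa$, so $\iota$ is very good at $y$.
\end{Remark}

\subsection{Independence of choices}

Corollary \ref{C} follows from Theorems \ref{A} and \ref{B}. The following direct argument uses neither (IV) nor very good embeddings. For stabilizer parahorics the statement is also known from the theory of shtukas \cite[Theorems 4.2.4 and 4.5.2]{PR}.

\begin{thm}
The model $\sS_\eK$ of \ref{hodge} is the same for all choices of symplectic embedding and lattice which satisfy (b).
\end{thm}

\begin{proof}
Let primes denote a second choice. By the Serre--Tate theorem and Lemmas \ref{rigidexists} and \ref{generates}, the Dieudonn\'e displays of the universal $p$-divisible group over the completed local rings of $\mathcal A'$ are immersive.

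Let $x\in\sS_\eK(\O_F)$ and $\ell\ne p$. The Galois actions on the rational $\ell$-adic Tate modules of $A_x$ and $A'_x$ come from a single homomorphism to $G(\Q_\ell)$, through faithful representations. Since $A_x$ has good reduction, this homomorphism is trivial. So $A'_x$ has good reduction, and $x\in\sS'_\eK(\O_F)$. By (II) and Theorem \ref{exists}, the Dieudonn\'e display of $x^*\sG'$ is $\D_{\rho(x)}(\iota')\simeq x^*\D_{\bar x}(\iota')$.

Theorem \ref{mapping} now extends $\Sh_\eK\to\mathcal A'$ to $\sS_\eK$. Since $\sS_\eK$ is normal and flat, the extension factors through $\sS'_\eK$. Exchanging the two choices gives the inverse.
\end{proof}

\end{document}
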